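\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\ev}{\operatorname{ev}}

\title[Del Pezzo orbifolds and ruled surfaces]{An elementary proof that del Pezzo orbifolds are strongly Campana uniruled}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dandapat proved that a del Pezzo orbifold is strongly Campana uniruled, and hence Campana rationally connected, when its degree is at most $6$, its underlying surface is $\PP^1\times\PP^1$, or its boundary is irreducible. We give a short proof that needs no logarithmic deformation theory. A curve of ample class is obtained directly, without gluing or smoothing, as the image of a section of a Hirzebruch surface. Except on $\PP^2$, the same sections join two general points. An appendix treats rational connectedness for $\PP^2$.
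\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Campana curves and weak approximation}

A Campana orbifold is a variety together with a boundary divisor whose components carry multiplicities. A Campana curve must meet each component, wherever it meets it, with at least the prescribed multiplicity. Chen, Lehmann and Tanimoto \cite{CLT} showed that such curves govern weak approximation for Campana points over the function field of a curve. Their theorem asks that the general fibre be \emph{strongly Campana uniruled}. For a surface, this means that there is a free rational Campana curve of ample class.

\subsection{Campana's conjecture and earlier work}

Campana conjectured that klt Fano orbifolds are Campana rationally connected, and Chen, Lehmann and Tanimoto conjectured that they are strongly Campana uniruled \cite[Conjectures~5.8 and~5.10]{CLT}. Curves and toric pairs are treated in \cite{CLT}. Dandapat \cite{Dan} proved Theorems~\ref{thmA} and~\ref{thmB} below. His proof constructs several free Campana curves, glues them into a stable log map, and smooths that map using the deformation theory of \cite{CLT}.

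Much more general results have appeared since. Lehmann and Tanimoto \cite{LT} reduce Campana's conjecture to finding very free rational curves in the smooth locus of a klt log Fano pair; on that problem see Xu \cite{Xu}. Chen and Tseng \cite{CTb}, continuing \cite{CTa}, prove both conjectures over $\mathbb C$ in every dimension. They use the polynomial realization theorem of Guo and Xie, root stacks, an auxiliary klt pair and the smoothing of combs. In both \cite{Dan} and \cite{CTb}, rational connectedness is deduced from the weak approximation theorem through \cite[Corollary~6.7]{CLT}. Our aim is a proof of the del Pezzo case that requires none of these tools.

\subsection{Main results}

\begin{definition}
Let $X$ be a smooth del Pezzo surface, let $\Delta=\sum_i\Delta_i$ be a strict normal crossings divisor, and let $m_i\geq1$ be integers. Put $\Delta_\epsilon=\sum_i(1-1/m_i)\Delta_i$. If $-(K_X+\Delta_\epsilon)$ is ample, we call $(X,\Delta_\epsilon)$ a \emph{del Pezzo orbifold} of degree $d=K_X^2$.
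\end{definition}

\begin{thmA}\label{thmA}
Let $(X,\Delta_\epsilon)$ be a del Pezzo orbifold over an algebraically closed field of characteristic $0$. Suppose that $d\leq6$, or $X=\PP^1\times\PP^1$, or $\Delta$ is irreducible. Then $(X,\Delta_\epsilon)$ is strongly Campana uniruled.
\end{thmA}

\begin{thmA}\label{thmB}
Under the same hypotheses, $(X,\Delta_\epsilon)$ is Campana rationally connected.
\end{thmA}

The arithmetic application follows from Theorem~\ref{thmA} just as in \cite{Dan}. We state it in the terminology of \cite[Section~6]{CLT}.

\begin{corA}\label{corC}
Let $(\cX,\Delta_\epsilon)\to B$ be a klt Campana fibration over a smooth projective curve, with general fibre as in Theorem~\ref{thmA}. Suppose that $\cX\to B$ satisfies weak approximation outside a finite set $S$. Then finitely many Campana jets in distinct fibres over $B\setminus S$ are always induced by a Campana section.
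\end{corA}

\begin{proof}
By \cite[Theorem~6.4]{CLT}, this holds whenever the general fibre is rationally connected and strongly Campana uniruled.
\end{proof}

The statement at all places in \cite{Dan} is the case $S=\emptyset$, which is obtained there from known results for del Pezzo surfaces of degree at least $3$. The classification of boundaries in \cite{Dan} is independent of these theorems, and we do not discuss it.

\subsection{Strategy of the proof}

Let $X\to\PP^1$ be a conic bundle with fibre $F$, and let $f$ be a rational Campana curve not contained in a fibre. Pull the conic bundle back along $f$. We cover the new generic fibre by $\PP^1$, with the required ramification over the boundary, in such a way that the point $f$ lifts. After elementary transformations, this gives a rational map $\Phi\colon Y\dashrightarrow X$ from a Hirzebruch surface $\rho\colon Y\to\PP^1$ such that
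\begin{equation}\label{eq:key}
\Phi^*\Delta_i=m_iR_i+\rho^*f^*\Delta_i,\qquad R_i\geq0 .
\end{equation}
By this formula, general sections of $\rho$ map to Campana curves. Their class is the class of $f$ plus a positive multiple of $F$. This is Proposition~\ref{prop:add}, the new step, and it replaces gluing and smoothing.

If $X$ is the blow up of $\PP^2$ at $r$ points, we apply it to the pencils of lines through these points. Their classes $F_j=H-E_j$ satisfy
\begin{equation}\label{eq:sum}
F_1+\dots+F_r=-K_X+(r-3)H .
\end{equation}
The sum is ample when $r\geq3$. When $r\leq2$, it is enough to begin with a cover of a line. Freeness is checked once, at the end, by generic smoothness. Thus we also dispense with the normal bundle computations, the study of conic classes and effective cones, and the biduality theorem used in \cite{Dan}.

Several ingredients come from elsewhere. Klein's covers are used to make Campana curves in \cite[Theorem~7.1]{CLT}. Applying them to conics and to tangent lines is the idea of \cite{Dan}, and Lemma~\ref{lem:lines} is a shortened form of an argument there. Twisting such a cover so that a given point lifts is familiar from the generalized Fermat equation \cite{DG,Beu}. Base change along a rational multisection is Enriques' construction for the unirationality of conic bundles (see \cite{KM}). An identity like \eqref{eq:key}, near a section of a ruled surface, also occurs in \cite{CTa}, where it is derived from jets and the curves sought are the rulings.

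\subsection{Organisation of the paper}

Section~\ref{sec:prelim} gives the definitions, and Section~\ref{sec:main} proves Theorems~\ref{thmA} and~\ref{thmB}. For $X=\PP^2$, Theorem~\ref{thmB} needs one more step. One can cite \cite[Corollary~6.7]{CLT} as in \cite{Dan}, or use the classical smoothing argument in Appendix~\ref{app:plane}. Theorem~\ref{thmA} depends on neither.

\subsection*{Conventions}
The ground field $k$ is algebraically closed of characteristic $0$. The letter $X$ always denotes the surface itself, with no log structure. For $f\colon\PP^1\to X$ we write $[f]$ for the class $f_*[\PP^1]$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Campana curves and freeness}

We recall \cite[Definitions~1.1, 1.2, 4.2 and~5.9]{CLT} for curves with domain $\PP^1$, marked at the points that map to $\Delta$. No other curves are needed.

\begin{definition}
A \emph{Campana curve} is a non-constant morphism $f\colon\PP^1\to X$, with image not contained in $\Delta$, such that for each $i$ every non-zero coefficient of $f^*\Delta_i$ is at least $m_i$. Let $Z=f^{-1}(\Delta)_{\rm red}$. In characteristic $0$ the logarithmic differential of $f$ is injective, so the normal complex is the sheaf
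\[
N_f=\operatorname{Cok}\bigl(T_{\PP^1}(-Z)\longrightarrow f^*T_X(-\log\Delta)\bigr).
\]
The curve is \emph{free} if $H^1(N_f(-1))=0$.
\end{definition}

\begin{definition}
The orbifold is \emph{strongly Campana uniruled} if some free Campana curve has class in the interior of $\Nef_1(X)$. It is \emph{Campana rationally connected} if the members of some family of Campana curves join two general points of $X$.
\end{definition}

On a surface $\Nef_1(X)$ is the cone of nef divisors, so ample classes lie in its interior.

\subsection{Families}\label{ss:families}

Call a class $\gamma$ \emph{covering} if the Campana curves of class $\gamma$ sweep out a dense subset of $X$. Call it \emph{connecting} if the pairs of points joined by such a curve are dense in $X\times X$. A connecting class is covering.

The divisors whose non-zero coefficients are all at least $m$ form a closed subset of $\operatorname{Sym}^n\PP^1$. Hence the Campana curves of class $\gamma$ form a locally closed subset of finite type in $\operatorname{Hom}(\PP^1,X)$. If $\gamma$ is covering, this subset contains a smooth variety $M$ for which $\ev\colon\PP^1\times M\to X$ is dominant. After shrinking $M$, the divisor $\mathcal Z=\ev^{-1}(\Delta)_{\rm red}$ is finite \'etale over $M$, and the contact orders are constant. If $\gamma$ is connecting, we can choose $M$ so that the two-point evaluation is dominant as well. So an orbifold with a connecting class is Campana rationally connected.

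\section{Campana rational connectedness}\label{sec:main}

\subsection{Lemmas}

The first lemma is the usual argument for generic freeness; compare \cite[Proposition~4.4]{CLT}.

\begin{lemma}\label{lem:free}
Every covering class is the class of a free Campana curve.
\end{lemma}

\begin{proof}
Take $M$ and $\mathcal Z$ as in \S\ref{ss:families}, and let $f\in M$ be general. The differential
\[
T_{\PP^1\times M}(-\log\mathcal Z)\longrightarrow\ev^*T_X(-\log\Delta)
\]
is surjective at a general point of $\PP^1\times\{f\}$, by generic smoothness. On this curve its source contains $T_{\PP^1}(-Z)$ with trivial quotient $T_fM\otimes\OO$, because $\mathcal Z$ is \'etale over $M$. We obtain a map $T_fM\otimes\OO\to N_f$ with torsion cokernel. Since $H^1(\OO(-1))=0$, it follows that $H^1(N_f(-1))=0$.
\end{proof}

We use the following classical fact \cite{Kle}. The quotient maps $\PP^1\to\PP^1$ by the cyclic, dihedral, tetrahedral, octahedral and icosahedral subgroups of $\mathrm{PGL}_2(k)$ are branched over two or three points, with ramification indices
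\begin{equation}\label{eq:list}
(n,n),\qquad(2,2,n),\qquad(2,3,3),\qquad(2,3,4),\qquad(2,3,5)
\end{equation}
respectively. The point of the next lemma is that no field extension is required.

\begin{lemma}\label{lem:cover}
Let $K\supseteq k$ be a field. Let $w\colon\PP^1(\overline K)\to\Z_{\geq1}$ be a Galois invariant weight function with $w(0)=1$ and
\[
\sum_p\Bigl(1-\frac1{w(p)}\Bigr)<2 .
\]
Then there is a non-constant $g\in K(u)$ with $g(0)=0$ whose ramification index at every $q\in\PP^1(\overline K)$ is divisible by $w(g(q))$. Its degree can be taken to depend only on the list of weights greater than $1$.
\end{lemma}

\begin{proof}
At most three points have weight greater than $1$. If there are none, take $g=u$. If there is exactly one, it is $K$-rational, and we give the same weight to a second $K$-point different from $0$. If there are exactly two, we replace both weights by their product. By the inequality, the weights now form one of the lists \eqref{eq:list}. Moving the branch points of the corresponding quotient map by a M\"obius transformation, we find $g\in\overline K(u)$ such that
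\begin{enumerate}
\item[(a)] the ramification index of $g$ at every $q$ equals $w(g(q))$.
\end{enumerate}
Change the coordinate on the source so that $g(0)=0$. Then $g=au+bu^2+\cdots$ with $a\neq0$, as $w(0)=1$. After substituting $au/(a^2+bu)$ for $u$, we also have
\begin{enumerate}
\item[(b)] $g(u)\equiv u \pmod{u^3}$.
\end{enumerate}

These two conditions determine $g$. Indeed, suppose that $h$ satisfies them too. By (a), the curve $g(u)=h(v)$ in $\PP^1\times\PP^1$ has at each point an equation $x^e=y^e$, in formal coordinates on the two factors. The normalisation of its component through $(0,0)$ is therefore \'etale over both factors, and so is isomorphic to both. Thus $g=h\circ\alpha$ for a M\"obius transformation $\alpha$ fixing $0$. By (b), $\alpha(u)\equiv u\pmod{u^3}$, so $\alpha$ is the identity.

Every Galois conjugate of $g$ satisfies (a) and (b). Hence $g\in K(u)$.
\end{proof}

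\subsection{Campana curves on del Pezzo surfaces}

\begin{proposition}\label{prop:add}
Let $\pi\colon X\to\PP^1$ be a morphism whose general fibre $F$ is a smooth rational curve with $\Delta_\epsilon\cdot F<2$. Let $f$ be a Campana curve with $[f]\cdot F>0$. Then $[f]+bF$ is connecting for some integer $b\geq1$.
\end{proposition}

\begin{proof}
\emph{Step 1: the generic fibre.} Let $K$ be the function field of the domain of $f$, and let $C$ be the fibre of $\pi$ over the $K$-point $\pi\circ f$. As $\pi\circ f$ is not constant, $C$ is a base change of the generic fibre. So $C$ is smooth of genus $0$, and $\Delta$ cuts out a reduced divisor on $C_{\overline K}$. Moreover $f$ is a $K$-point of $C$ outside $\Delta$. Identify $C$ with $\PP^1_K$ so that this point is $0$.

Give weight $m_i$ to the points of $\Delta_i$ on $C_{\overline K}$, and weight $1$ to the others. The sum in Lemma~\ref{lem:cover} is then $\Delta_\epsilon\cdot F<2$. We obtain $g\colon\PP^1_K\to C$ with $g(0)=0$ such that $g^*(\Delta_i|_C)$ is divisible by $m_i$ for each $i$.

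\emph{Step 2: the ruled surface.} Let $\rho\colon Y\to\PP^1$ be a $\PP^1$-bundle over the domain of $f$, with its generic fibre identified with the source of $g$. Then $g$ defines a dominant rational map $\Phi\colon Y\dashrightarrow X$. Fix a projective embedding of $X$, and let $\Lambda$ be the linear system without fixed components that defines $\Phi$. Let the section $\Sigma$ be the closure of the point $0$, and let $R_i$ be the closure of the divisor $\frac1{m_i}g^*(\Delta_i|_C)$. No $R_i$ contains $\Sigma$, so the integer
\[
\nu=\Bigl(\Lambda+\sum_iR_i\Bigr)\cdot\Sigma
\]
is non-negative. Choose the model $Y$ so that $\nu$ is minimal.

Suppose that a point of $\Sigma$ is a base point of $\Lambda$ or lies on some $R_i$. Blow it up and contract the strict transform of the fibre through it. This gives another such model. The blow up lowers $\nu$. The contraction leaves $\nu$ unchanged, because the contracted curve misses the strict transform of $\Sigma$. This contradicts minimality. Therefore $\Phi$ is defined along $\Sigma$, where it equals $f$, and every $R_i$ is disjoint from $\Sigma$.

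The divisor $\Phi^*\Delta_i-m_iR_i$ is vertical, so it equals $\rho^*V_i$ for a divisor $V_i$ on $\PP^1$. Restriction to $\Sigma$ gives $V_i=f^*\Delta_i$. This proves \eqref{eq:key}.

\emph{Step 3: the sections.} Let $G$ be a general fibre of $\rho$, and choose $a\geq1$ such that $\Sigma+aG$ is very ample. A general member of $|\Sigma+aG|$ is smooth and irreducible and meets $G$ once, so it is the image of a section $\sigma\colon\PP^1\to Y$. It avoids the finitely many points where $\Phi$ is undefined, and it is contained in no $R_i$. By \eqref{eq:key}, the morphism $f'=\Phi\circ\sigma$ satisfies
\[
f'^*\Delta_i=m_i\,\sigma^*R_i+f^*\Delta_i .
\]
Every non-zero coefficient on the right is at least $m_i$. Since $\Phi$ is defined along $\sigma(\PP^1)$, $\Sigma$ and $G$, every divisor $D$ on $X$ satisfies
\[
D\cdot[f']=\Phi^*D\cdot(\Sigma+aG)=D\cdot[f]+a\deg(g)\,D\cdot F .
\]
So $f'$ is a Campana curve of class $[f]+bF$, with $b=a\deg g$. Finally, general members of a very ample linear system join general pairs of points of $Y$. As $\Phi$ is dominant, the class is connecting.
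\end{proof}

\begin{lemma}\label{lem:lines}
Let $\beta\colon X\to\PP^2$ be the blow up of $r\geq0$ distinct points, and let $H$ be the pullback of a line. If $\Delta$ is irreducible and $\Delta_\epsilon\cdot H<3$, then $bH$ is covering for some integer $b\geq1$.
\end{lemma}

\begin{proof}
Let $m$ be the multiplicity of $\Delta$ and put $t=\Delta\cdot H$, so that $(1-1/m)t<3$. If $t\leq2$, let $L$ be a general line. If $t\geq3$, let $L$ be the tangent at a general point of the plane curve $\beta(\Delta)$. In the second case only finitely many tangents pass through any given point of $\PP^2$, since projection from that point is non-constant and separable on $\beta(\Delta)$. In both cases we get infinitely many lines $L$ that avoid the blown up points, and we regard them as curves on $X$.

Give weight $\lceil m/\mu\rceil$ to a point where $L$ meets $\Delta$ with multiplicity $\mu\geq1$, and weight $1$ to the other points of $L$. The inequality of Lemma~\ref{lem:cover} is clear if $m=1$. It also holds if $t\leq3$, since $L\cap\Delta$ then has at most two points. What remains is $m=2$ with $t\in\{4,5\}$, where the weights are at worst $(2,2,2)$, and $m=3$ with $t=4$, where they are at worst $(2,3,3)$.

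Apply Lemma~\ref{lem:cover} with $K=k$ and with $0$ chosen outside $\Delta$. It gives a cover of $L$ that is a Campana curve. Only finitely many lists of weights occur, so infinitely many of the lines have such a cover of the same degree $b$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The surface $X$ is either $\PP^1\times\PP^1$ or the blow up of $\PP^2$ at $r=9-d$ distinct points. In the first case put $r=2$, and let $F_1,F_2$ be the two rulings. In the second case let $E_j$ be the exceptional curves, and let $F_j=H-E_j$ be the fibre class of the projection from the $j$-th point. The classes $F_j$ are nef, and $F_j\cdot F_l=1$ for $j\neq l$. As $-(K_X+\Delta_\epsilon)$ is ample,
\[
\Delta_\epsilon\cdot F_j<-K_X\cdot F_j=2 .
\]

Suppose first that $X=\PP^1\times\PP^1$ or $r\geq3$. A general fibre of class $F_1$ is transverse to $\Delta$, so Lemma~\ref{lem:cover} with $K=k$ gives a Campana curve of class $b_1F_1$. Apply Proposition~\ref{prop:add} to $F_2,\dots,F_r$ in turn. We obtain a connecting class $\gamma=\sum_jb_jF_j$ with all $b_j\geq1$. The class $\sum_jF_j$ is ample: this is clear on $\PP^1\times\PP^1$ and follows from \eqref{eq:sum} otherwise. Hence $\gamma$ is ample.

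In the remaining cases $X$ is a blow up with $r\leq2$, and $\Delta$ is irreducible. Since $\Delta_\epsilon\cdot H<-K_X\cdot H=3$, Lemma~\ref{lem:lines} gives a covering class $b_0H$. As $H\cdot F_j=1$, we can apply Proposition~\ref{prop:add} to $F_1,\dots,F_r$ in turn. We obtain a covering class $\gamma=b_0H+\sum_jb_jF_j$ with all $b_j\geq1$, which is connecting if $r\geq1$. By \eqref{eq:sum} the class $3\gamma+K_X$ is nef, so $\gamma$ is ample.

In every case, Lemma~\ref{lem:free} gives a free Campana curve of the ample class $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
If $X\neq\PP^2$, the class $\gamma$ just constructed is connecting. For $X=\PP^2$, a connecting class is given by Proposition~\ref{prop:plane}. Alternatively, this last case follows from Theorem~\ref{thmA} and \cite[Corollary~6.7]{CLT}, which states that a strongly Campana uniruled klt orbifold with rationally connected underlying variety is Campana rationally connected.
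\end{proof}

\begin{remark}
One application of Proposition~\ref{prop:add} already produces a connecting class. So the two pencils $F_1,F_2$ also prove Theorem~\ref{thmB} in degree $7$ for an arbitrary boundary.
\end{remark}

\appendix

\section{The projective plane}\label{app:plane}

This appendix serves only to make Theorem~\ref{thmB} independent of \cite[Corollary~6.7]{CLT}. The argument is the smoothing of two free curves due to Koll\'ar, Miyaoka and Mori \cite{KMM}, written in coordinates. The contact orders are encoded by a monomial equation, a standard device (compare \cite{BJ}).

\begin{proposition}\label{prop:plane}
A del Pezzo orbifold $(\PP^2,\Delta_\epsilon)$ with irreducible boundary has a connecting class.
\end{proposition}

\begin{proof}
Let $\Delta=\{P=0\}$ have degree $t$ and multiplicity $m$. If $t\leq2$, the proof of Lemma~\ref{lem:lines} covers every general line with the same degree $b$, so $bH$ is connecting. Let $t\geq3$. By the same proof, infinitely many tangent lines are images of Campana curves with the same degree $b$ and the same contact orders $c_1,\dots,c_n\geq m$. These curves give solutions, on a line $C$, of
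\begin{equation}\label{eq:plane}
P(x)=y_1^{c_1}\cdots y_n^{c_n},\qquad x\in H^0(C,\OO(b))^{3}\ \text{nowhere zero},\quad 0\neq y_l\in H^0(C,\OO(1)).
\end{equation}
Consider \eqref{eq:plane} also on the conics $C_s=\{z_0z_1=sz_2^2\}$, for $s\in\mathbb A^1$. When $s\neq0$, a solution is a Campana curve of degree $2b$.

The derivative of \eqref{eq:plane} at a solution is induced by a bundle map $\OO(b)^3\oplus\OO(1)^n\to\OO(tb)$. This map is surjective, because the partial derivatives of $P$ have no common zero on $\PP^2$. Let $V$ be its kernel. By the Jacobian criterion, the scheme of solutions on the conics $C_s$ is smooth over $\mathbb A^1$ wherever $H^1(V)=0$. Let $W$ be the locus where it is smooth over $\mathbb A^1$.

Let $T\subset\mathbb A^3\times\mathbb G_m^n$ be the smooth hypersurface $P(x)=\prod_l y_l^{c_l}$. The scalings $(x,y_l)\mapsto(\lambda x,\mu_ly_l)$ with $\lambda^t=\prod_l\mu_l^{c_l}$ preserve solutions, and they act transitively on the fibres of $T\to\PP^2\setminus\Delta$. Fix a point $o$ on the line $C$ and a trivialisation of $\OO(1)$ at $o$. By scaling and reparametrising, we see that the solutions whose images are tangent lines take a dense set of values in $T$ at $o$. Tangent vectors to the space of solutions are sections of $V$, and the fibre $V_o$ is the tangent space of $T$. By generic smoothness, infinitely many tangent lines are therefore images of solutions for which $H^0(V)\to V_o$ is onto. For these solutions, $V$ is a sum of line bundles of non-negative degree.

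Each such tangent line $L$ meets all but finitely many of the others, $L'$, outside $\Delta$, since only finitely many tangents pass through the points of $L\cap\Delta$. After reparametrising and scaling, the two solutions agree at a point over $L\cap L'$. They then form a solution on the pair of lines $C_0=C'\cup C''$. The exact sequence
\[
0\longrightarrow V|_{C'}(-1)\longrightarrow V\longrightarrow V|_{C''}\longrightarrow0
\]
gives $H^1(V)=0$, so this solution lies in $W$.

Let $\mathcal C\to W$ be the family of conics. The sets $L\times L'$ have dense union in $\PP^2\times\PP^2$, so the evaluation $\mathcal C\times_W\mathcal C\to\PP^2\times\PP^2$ is dominant. Its source is flat over $\mathbb A^1$, so the part with $s\neq0$ is dense in it. Hence $2bH$ is connecting.
\end{proof}

\end{document}
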